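\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Work and entanglement in two-qubit engines:\\ the exact boundary between local and common baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-qubit Otto engines coupled to common reservoirs can produce work proportional to the concurrence $C$ of their working substance. We determine exactly when the common reservoir is needed. For every two-qubit Hamiltonian and every set of local Lindblad operators, we prove that the steady state has $C<1/2$. Conversely, for each $0<C<1/2$ we construct an engine with only local baths whose work is proportional to $C$ and whose entanglement is not reduced by the energy measurement. The bound also holds on average over finite-time cycles with arbitrary driving. The value $1/2$ had previously been found numerically for spontaneous decay.
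\end{abstract}

\maketitle

\section{Introduction}

A recurring question in quantum thermodynamics is how the output of an engine depends on the quantum correlations in its working substance \cite{Goold}. Two coupled qubits undergoing an Otto cycle \cite{Quan} are the smallest setting in which to ask it, and their work has often been compared with their concurrence in thermal states \cite{Yeo,Thomas}.

Hewgill, Ferraro and De Chiara \cite{Hewgill} took this question out of equilibrium. In their engines with local baths, the entanglement was small, was erased by the energy measurement, and had no bearing on the work. With common baths they obtained an engine whose work is proportional to the concurrence. These are case studies, and they leave open whether the common bath is necessary.

The answer depends on how much entanglement local baths can sustain. The usual thermal machines with an exchange interaction sustain little \cite{Brask15,Brask22} and cannot reach a Bell state \cite{Khandelwal24}. The closest results are those of Sauer, Gneiting and Buchleitner \cite{Sauer13,Sauer14}, who allowed any Hamiltonian for two qubits decaying at equal rates. They showed that concurrence $1/2$ can be approached, by a state also discussed in Ref.~\cite{Recht}. They found numerically that it is not exceeded by static or periodic control, nor when absorption and dephasing are added. \v{Z}nidari\v{c} \cite{Znidaric} considered general local dissipators and reported a largest singlet fraction of about $0.654$. Since the singlet fraction is at least the concurrence \cite{VV}, this gives only $C\lesssim0.654$. Related spectral constraints are developed in Ref.~\cite{Linowski}.

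Here we settle the question for all Hamiltonians and all local Markovian baths. We prove that \textit{(i)} every steady state has $C<1/2$, and \textit{(ii)} every $0<C<1/2$ is realised by an Otto engine with local baths whose work is proportional to $C$. The work--concurrence law of Ref.~\cite{Hewgill} therefore requires a common bath if and only if $C\geq1/2$. The results are collected in Tab.~\ref{tab}.

\begin{table}[b]
\begin{tabular}{|p{1.3cm}|p{1.8cm}|p{2.2cm}|p{2.2cm}|}
\hline
 & Bath & concurrence & work\\
\hline
Sec.~\ref{sec:steady} & any local & $C<1/2$ & --\\
\hline
Sec.~\ref{sec:localengine} & local & all of $(0,1/2)$ & $(J_2-J_1)\,C$\\
\hline
Sec.~\ref{sec:commonengine} & common & all of $(0,1]$ & $(J_2-J_1)\,C$\\
\hline
App.~\ref{app:finite} & any local, finite time & $\overline{C^2}\le1/4$ & --\\
\hline
\end{tabular}
\caption{Results of this paper. The first and last rows hold for every Hamiltonian. The middle rows are explicit Otto engines whose coupling is varied between $J_1$ and $J_2$.}
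\label{tab}
\end{table}

Our approach follows the idea of Refs.~\cite{Sauer13,Sauer14} that a Hamiltonian cannot change the spectrum of a state. Those works use the purity, which is not sufficient for general local baths. We use instead a spectral function that appears in the criterion for symmetric extendibility \cite{Myhr,Chen}. The main new step is an inequality between its rate of change and the concurrence.

Sec.~\ref{sec:model} describes the baths and the cycle. In Sec.~\ref{sec:local} we derive the bound for local baths, and in Sec.~\ref{sec:engines} we construct the engines on both sides of it. Sec.~\ref{sec:summary} contains a summary.

\section{Model}\label{sec:model}

The state $\rho$ of the qubits $a$ and $b$ obeys
\begin{equation}\label{eq:me}
\dot\rho=-i[H,\rho]+\sum_k\D_{L_k}(\rho),
\end{equation}
where $\D_L(\rho)=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The rates are absorbed into the jump operators, and $H$ is an arbitrary Hermitian operator.

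We call the baths \emph{local} if each $L_k$ has the form $\ell_k\otimes I$ or $I\otimes\ell_k$, and \emph{common} if no such representation exists. Local baths may differ between the qubits, may act on one qubit only, and need not be thermal.

Adding a multiple of the identity to $L_k$ only changes $H$. We therefore take $\ell_k=\mathbf l_k\cdot\boldsymbol\sigma$, with $\mathbf l_k\in\mathbb C^3$ and $\boldsymbol\sigma$ the Pauli matrices. The total strength of the local baths is
\begin{equation}
\Gamma=\sum_k|\mathbf l_k|^2=\frac12\sum_k\tr\ell_k^\dagger\ell_k ,
\end{equation}
and $\Gamma>0$ whenever a bath is attached. We write $\rho_a,\rho_b$ for the reduced states, $\sigma_-=\ket0\bra1$ and $\sigma_+=\ket1\bra0$.

Let $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$, and let $s_0\ge s_1\ge s_2\ge s_3$ be the square roots of the eigenvalues of $\rho\tilde\rho$. The concurrence \cite{Wootters} satisfies
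\begin{equation}
C=\max(0,s_0-s_1-s_2-s_3)\le\Delta\equiv s_0-s_1 .
\end{equation}
We will need the standard special case
\begin{equation}\label{eq:threelevel}
\rho\ket{11}=0\quad\Longrightarrow\quad C=2|\rho_{01,10}| .
\end{equation}
To see it, write $\rho=XX^\dagger$ and let $x^T,y^T$ be the rows $01$ and $10$ of $X$. The $s_\mu$ are the singular values of $X^T(\sigma_y\otimes\sigma_y)X=xy^T+yx^T$. These are $\|x\|\|y\|\pm|x^\dagger y|$ and two zeros.

The cycle is the generalised Otto cycle of Ref.~\cite{Hewgill}, with $H=Jh$ for a fixed operator $h$:
\begin{enumerate}
\item \textit{Compression}: the isolated qubits are taken from $J_1>0$ to $J_2>J_1$.
\item \textit{Heating}: the hot baths bring them to a steady state $\rho_H$.
\item \textit{Expansion}: the coupling returns to $J_1$ in isolation.
\item \textit{Cooling}: the cold baths bring them to a steady state $\rho_C$.
\end{enumerate}
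Work is defined by two energy measurements \cite{Talkner}. Averaged over outcomes, a measurement replaces $\rho$ by $\rho^P=\sum_iP_i\rho P_i$, where the $P_i$ are the spectral projectors of $h$. Neither the measurements nor the ramps change $\tr h\rho$, so the mean work produced is
\begin{equation}\label{eq:work}
W_T=(J_2-J_1)\tr[h(\rho_H-\rho_C)] .
\end{equation}
As in Ref.~\cite{Hewgill}, $W_T$ does not include the cost of maintaining non-equilibrium reservoirs \cite{Barra,DeChiara}.

\section{Entanglement with local baths}\label{sec:local}

The purity test of Refs.~\cite{Sauer13,Sauer14} cannot give the value $1/2$ in general. Take the single jump operator $L=\sigma_-\otimes I$ and $\rho=\frac34\ket\varphi\bra\varphi+\frac14\ket{11}\bra{11}$, with $\ket\varphi=(\sqrt5\ket{01}+\ket{10})/\sqrt6$. Then $\tr[\rho\D_L(\rho)]=0$, although $C=\sqrt5/4>1/2$.

We therefore consider
\begin{equation}
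\Lambda(\rho)=\tr\rho^2-4\sqrt{\det\rho},
\end{equation}
which lies in $[0,1]$ by the inequality of arithmetic and geometric means. For a state of full rank,
\begin{equation}
\dot\Lambda=2\tr[F\dot\rho],\qquad F=\rho-d\,\rho^{-1},\qquad d=\sqrt{\det\rho}.
\end{equation}
The same combination $F$ occurs in the convexity argument of Ref.~\cite{Chen}. It commutes with $\rho$, so the Hamiltonian does not contribute to $\dot\Lambda$.

\subsection{A single jump operator}\label{sec:single}

Let $\rho$ have full rank and let $L=\ell\otimes I$ with $\ell=\mathbf l\cdot\boldsymbol\sigma$. We prove that
\begin{equation}\label{eq:key}
\tr[F\D_L(\rho)]\le\tr[\rho_a\D_\ell(\rho_a)]-|\mathbf l|^2\Delta^2 .
\end{equation}
By symmetry, the same holds with $a$ and $b$ exchanged.

\textit{Separating the reduced state.} The spin flip reverses every Pauli matrix, so
\begin{equation}
\rho=\tilde\rho-I\otimes I+\rho_a\otimes I+I\otimes\rho_b .
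\end{equation}
The partial trace of $\D_L(\rho)$ over $a$ vanishes, and its partial trace over $b$ is $\D_\ell(\rho_a)$. Hence
\begin{equation}
\tr[\rho\D_L(\rho)]=\tr[\rho_a\D_\ell(\rho_a)]+\tr[\tilde\rho\D_L(\rho)] .
\end{equation}

Now $\ell^\dagger\ell=|\mathbf l|^2I+K$ with $K$ traceless and Hermitian. The spin flip leaves $\{\rho,\tilde\rho\}$ invariant, changes the sign of $K\otimes I$, and preserves the trace of a product of two Hermitian operators. Thus $\tr[(K\otimes I)\{\rho,\tilde\rho\}]=0$, and
\begin{equation}
\tr[\tilde\rho\D_L(\rho)]=\tr[\tilde\rho L\rho L^\dagger]-|\mathbf l|^2\tr\rho\tilde\rho .
\end{equation}
We also have $\tr[\rho^{-1}\D_L(\rho)]=\tr[\rho^{-1}L\rho L^\dagger]-4|\mathbf l|^2$. Together these give the identity
\begin{equation}\label{eq:identity}
\tr[F\D_L(\rho)]=\tr[\rho_a\D_\ell(\rho_a)]-|\mathbf l|^2\,T+Y,
\end{equation}
where
\begin{align}
T&=\tr\rho\tilde\rho-4d,\\
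Y&=\tr[(\tilde\rho-d\,\rho^{-1})L\rho L^\dagger].
\end{align}

\textit{Reduction to Bell-diagonal form.} We use the following known normal form \cite{Kent,VDD,Leinaas}. Every two-qubit state of full rank can be written as $\rho=MSM^\dagger$, where $M=A\otimes B$ with $\det A=\det B=1$, and $S$ is positive definite and diagonal in the Bell basis.

Since $\sigma_yA^*\sigma_y=(A^\dagger)^{-1}$, likewise for $B$, and $\tilde S=S$, we have
\begin{equation}
\tilde\rho=(M^\dagger)^{-1}SM^{-1},\qquad \rho^{-1}=(M^\dagger)^{-1}S^{-1}M^{-1}.
\end{equation}
In particular $\rho\tilde\rho=MS^2M^{-1}$. The eigenvalues of $S$ are therefore the numbers $s_\mu$, and
\begin{equation}
d=\sqrt{s_0s_1s_2s_3},\qquad T=\sum_\mu s_\mu^2-4d .
\end{equation}
Moreover,
\begin{equation}
Y=\tr[(S-dS^{-1})L'SL'^\dagger],
\end{equation}
where $L'=\ell'\otimes I$ and $\ell'=A^{-1}\ell A=\mathbf l'\cdot\boldsymbol\sigma$. The norm of $\mathbf l'$ can be arbitrarily large, but its bilinear square is fixed:
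\begin{equation}\label{eq:square}
\mathbf l'\cdot\mathbf l'=-\det\ell'=-\det\ell=\mathbf l\cdot\mathbf l .
\end{equation}

Up to phases, each Pauli matrix on qubit $a$ exchanges the four Bell states in pairs, and the three Pauli matrices give the three possible pairings. We number them by $i=1,2,3$ so that the $i$th one pairs $s_0$ with $s_i$ and $s_m$ with $s_n$, where $\{i,m,n\}=\{1,2,3\}$. Different Pauli matrices send a given Bell state to different Bell states, so there are no cross terms:
\begin{equation}
Y=\sum_{i=1}^3b_i|l'_i|^2,
\end{equation}
with
\begin{align}
b_i&=2(s_0s_i+s_ms_n)-d\,q_i,\\
q_i&=\frac{s_0}{s_i}+\frac{s_i}{s_0}+\frac{s_m}{s_n}+\frac{s_n}{s_m}\ \ge4 .
\end{align}

\textit{Removing the dependence on $A$.} The sum of any two of the coefficients factorises:
\begin{equation}\label{eq:pairs}
b_m+b_n=(s_0+s_i)(s_m+s_n)\left[2-\frac{d}{s_ms_n}-\frac{d}{s_0s_i}\right].
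\end{equation}
The two fractions have product $1$, so $b_m+b_n\le0$.

Let $b_i$ be the largest coefficient. If $b_i\le0$, then $Y\le0$. Otherwise $b_m,b_n\le-b_i$, and the triangle inequality with Eq.~\eqref{eq:square} gives
\begin{equation}
Y\le b_i\left(|l'_i|^2-|l'_m|^2-|l'_n|^2\right)\le b_i|\mathbf l'\cdot\mathbf l'|\le b_i|\mathbf l|^2 .
\end{equation}
In both cases
\begin{equation}\label{eq:min}
|\mathbf l|^2T-Y\ge|\mathbf l|^2\min(T,\,T-b_i).
\end{equation}
Both entries of the minimum are at least $\Delta^2$, because
\begin{align}
T&=(s_0-s_1)^2+(s_2-s_3)^2\nonumber\\
&\quad+2\left(\sqrt{s_0s_1}-\sqrt{s_2s_3}\right)^2,\\
T-b_i&=(s_0-s_i)^2+(s_m-s_n)^2+d\,(q_i-4).
\end{align}
Inserting Eq.~\eqref{eq:min} into Eq.~\eqref{eq:identity} proves Eq.~\eqref{eq:key}.

\subsection{Steady states}\label{sec:steady}

Let $\rho_{(k)}$ be the reduced state of the qubit on which $L_k$ acts, and define
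\begin{equation}
R=\sum_k\tr[\rho_{(k)}\D_{\ell_k}(\rho_{(k)})].
\end{equation}
Summing Eq.~\eqref{eq:key} over the jump operators gives $\dot\Lambda\le2(R-\Gamma\Delta^2)$, and hence
\begin{equation}\label{eq:integrated}
\int_0^\tau\left(\Gamma\Delta^2-R\right)dt\le\frac{\Lambda(\rho(0))-\Lambda(\rho(\tau))}{2}.
\end{equation}
The derivation allows $H$ and the $L_k$ to be piecewise continuous functions of time.

Equation~\eqref{eq:integrated} holds for states of any rank. Indeed, $\rho(t)\ge N(t)\rho(0)N(t)^\dagger$, where $N(t)$ is the invertible propagator generated by $H-\frac i2\sum_kL_k^\dagger L_k$. A state of full rank thus keeps full rank, and Eq.~\eqref{eq:integrated} applies to the initial state $(1-\epsilon)\rho(0)+\epsilon I/4$. Both sides are continuous in the initial state, so we may let $\epsilon\to0$.

It remains to bound $R$, which involves one qubit at a time. In a basis where $\rho_a={\rm diag}(p,1-p)$ with $p\ge1/2$,
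\begin{align}
\tr[\rho_a\D_\ell(\rho_a)]&=(2p-1)\left[(1-p)|\ell_{01}|^2-p|\ell_{10}|^2\right]\nonumber\\
&\le\frac{|\ell_{01}|^2}{8}\le\frac{|\mathbf l|^2}{4}.\label{eq:onequbit}
\end{align}
For $\ell\ne0$, equality throughout requires $p=3/4$ and $\ell\propto\sigma_-$ in that basis.

For a steady state the right-hand side of Eq.~\eqref{eq:integrated} vanishes, and we obtain
\begin{equation}\label{eq:steady}
\Gamma C^2\le\Gamma\Delta^2\le R\le\frac\Gamma4 .
\end{equation}
Appendix~\ref{app:strict} excludes the case $C=1/2$. We have thus shown that, \emph{for any Hamiltonian and any local baths with $\Gamma>0$, every steady state satisfies}
\begin{equation}\label{eq:main}
C<\frac12 .
\end{equation}
The steady state need not be unique.

\subsection{Thermal baths and energy measurements}

Equation~\eqref{eq:steady} has two further consequences. First, let qubit $j=a,b$ have the jump operators $\sqrt{\gamma_j^\downarrow}\,\sigma_-$ and $\sqrt{\gamma_j^\uparrow}\,\sigma_+$. Set $g_j=\gamma_j^\downarrow+\gamma_j^\uparrow>0$ and $z_j=(\gamma_j^\downarrow-\gamma_j^\uparrow)/g_j$, so that $\Gamma=(g_a+g_b)/2$.

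Let $r_j$ be the ground-state population of qubit $j$ minus its excited-state population. The net number of quanta it emits per unit time is $I_j=g_j(z_j-r_j)/2$. Coherences lower its contribution to $R$, which is therefore at most $r_jI_j$. Since $r_jI_j\le g_jz_j^2/8$ and $r_jI_j=z_jI_j-2I_j^2/g_j$, we find
\begin{equation}\label{eq:thermal}
C^2\le\frac{g_az_a^2+g_bz_b^2}{4(g_a+g_b)},\qquad \Gamma C^2\le z_aI_a+z_bI_b .
\end{equation}
For bosonic baths with a common occupation $\bar n$, the first inequality reads $C\le1/(4\bar n+2)$. The second says that entanglement must be paid for by a current of quanta. For a particular machine such a requirement was found in Ref.~\cite{Khandelwal20}; here it holds for any Hamiltonian. We do not claim that these two bounds are tight at finite temperature.

Second, suppose that a steady state commutes with $H$. Then $\sum_k\D_{L_k}(\rho)=0$. Taking partial traces gives $R=0$, and so $C=0$. With local baths, therefore, an entangled steady state is always changed by the energy measurement. The change need not destroy the entanglement, as we show next.

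\section{Entanglement and engine performance}\label{sec:engines}

\subsection{Local baths}\label{sec:localengine}

Let $\ket{\psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$ and, for $\omega>0$,
\begin{align}
h={}&\tfrac12(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)\nonumber\\
&+\omega\left(\ket{\psi^+}\bra{00}+\ket{00}\bra{\psi^+}\right).\label{eq:h}
\end{align}
The first term is the XX coupling, equal to $\ket{\psi^+}\bra{\psi^+}-\ket{\psi^-}\bra{\psi^-}$. The second flips either qubit provided that the other is in $\ket0$. It is an exact form of the blockade by which Refs.~\cite{Sauer13,Sauer14} approach concurrence $1/2$.

For the heating stroke, each qubit has the jump operators $\sigma_+$ and $\sigma_-$ at equal rates. This dissipator damps every nontrivial product of Pauli matrices, so $\|\rho-I/4\|_2$ decays for any Hamiltonian. Thus $\rho_H=I/4$ and $\tr h\rho_H=0$.

For the cooling stroke, each qubit has the jump operator $\sqrt\gamma\,\sigma_-$. The total population of $\ket{11}$ and $\ket{\psi^-}$ then decays as $e^{-\gamma t}$. On the plane spanned by $\ket{00}$ and $\ket{\psi^+}$, the quantities $n=\bra{\psi^+}\rho\ket{\psi^+}$ and $c=\bra{\psi^+}\rho\ket{00}$ obey
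\begin{align}
\dot n&=-2J_1\omega\,{\rm Im}\,c-\gamma n,\\
\dot c&=-(iJ_1+\gamma/2)\,c-iJ_1\omega(1-2n).
\end{align}
The unique steady state has
\begin{equation}\label{eq:n}
n=\frac{\omega^2}{1+2\omega^2+\gamma^2/(4J_1^2)},\qquad {\rm Re}\,c=-\frac n\omega .
\end{equation}
By Eq.~\eqref{eq:threelevel} its concurrence is $C=n$. Its energy is given by
\begin{equation}
\tr h\rho_C=n+2\omega\,{\rm Re}\,c=-C .
\end{equation}
Equation~\eqref{eq:work} now yields, for all values of the parameters,
\begin{equation}\label{eq:law}
W_T=(J_2-J_1)\,C .
\end{equation}

The energy absorbed during heating is $J_2C$, so the efficiency has the Otto value $1-J_1/J_2$. At fixed Hamiltonian, varying the bath strength $\gamma$ sweeps $C$ over the interval $\left(0,\omega^2/(1+2\omega^2)\right)$. These intervals exhaust $(0,1/2)$ as $\omega$ grows. Hence the constant in Eq.~\eqref{eq:main} is optimal, although approaching it with this design requires a strong drive.

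We now include the energy measurement. On the plane above, $h=\frac12+\mathbf v\cdot\boldsymbol\sigma$ with $\mathbf v=(\omega,0,\frac12)$, where $\ket{\psi^+}$ is the north pole. The Bloch vector $\mathbf r$ of $\rho_C$ satisfies $\mathbf r\cdot\mathbf v=-C-\frac12$, and the measurement projects $\mathbf r$ onto $\mathbf v$. By Eq.~\eqref{eq:threelevel}, the concurrence of the projected state is again the population of $\ket{\psi^+}$:
\begin{equation}
C^P=\frac{2\omega^2-C}{1+4\omega^2}=C\left[1+\frac{\gamma^2}{2J_1^2(1+4\omega^2)}\right].
\end{equation}
The measurement never reduces the concurrence. For weak damping, Eq.~\eqref{eq:law} also holds with $C^P$ in place of $C$, up to a relative correction of order $\gamma^2/J_1^2$.

\subsection{Common baths}\label{sec:commonengine}

Common baths realise Eq.~\eqref{eq:law} for every $0<C\le1$. For example, set $\omega=0$ in Eq.~\eqref{eq:h} and keep the same hot baths. Let the cold bath have the reset dissipator $\gamma(\rho_C\tr\rho-\rho)$, which is of Lindblad form, with
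\begin{equation}
\rho_C=C\ket{\psi^-}\bra{\psi^-}+(1-C)\ket{00}\bra{00}.
\end{equation}
This state commutes with $h$, so it is the unique steady state. It has concurrence $C$, and $\tr h\rho_C=-C$.

Combining this with Eq.~\eqref{eq:main} and Sec.~\ref{sec:localengine}, we conclude that \emph{an engine obeying $W_T=(J_2-J_1)C$ with $0<C\le1$ can be built from local baths if and only if $C<1/2$}. Among such engines, the supremum of the work is $(J_2-J_1)/2$ for local baths and $J_2-J_1$ for common baths.

The Ising engine of Ref.~\cite{Hewgill} is of this type. Its cold state has energy $-J_1C$ and its hot state has energy zero, which gives Eq.~\eqref{eq:law}; the expression for the work printed there is smaller by a factor of two. Its concurrence is $C=x/(8-7x)$, where $x$ is the relative strength of the Bell-state pump. For $x<8/9$, the same work, efficiency and concurrence are therefore available with local baths. For $x\ge8/9$, no Hamiltonian allows local baths to sustain that concurrence.

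\section{Summary}\label{sec:summary}

We have found the exact range of steady-state concurrence that two qubits can have with local Markovian baths, namely $0\le C<1/2$. This proves the numerical finding of Refs.~\cite{Sauer13,Sauer14} and extends it to arbitrary local jump operators and rates. Throughout this range, local baths support an Otto engine whose work is proportional to the concurrence and whose entanglement survives the energy measurement. A direct link between work and entanglement is thus not by itself a sign of a common reservoir, whereas a steady concurrence of $1/2$ or more is.

The bound concerns two qubits and local jump operators. It does not cover auxiliary systems \cite{Khandelwal24}, or global master equations, whose jump operators act on both qubits even when the reservoirs are physically separate \cite{Longstaff}. We have not determined the exact maximum at a given finite temperature, for which Eq.~\eqref{eq:thermal} provides an upper bound.

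\appendix

\section{Cycles of finite duration}\label{app:finite}

Let $H(t)$ and the local jump operators $L_k(t)$ be piecewise continuous and otherwise arbitrary. We also allow finitely many energy measurements, averaged over their outcomes. The spectrum of $\rho^P$ is majorised by that of $\rho$, so a measurement cannot raise the purity or lower the determinant. It therefore cannot raise $\Lambda$.

Applying Eqs.~\eqref{eq:integrated} and \eqref{eq:onequbit} between the measurements and adding the results, we obtain
\begin{equation}\label{eq:finite}
\int_0^\tau\Gamma\left(C^2-\frac14\right)dt\le\frac{\Lambda(\rho(0))-\Lambda(\rho(\tau))}{2}\le\frac12 .
\end{equation}
On a limit cycle of period $\tau$ the middle term vanishes, and
\begin{equation}
\overline{C^2}\equiv\frac{\int_0^\tau\Gamma\,C^2\,dt}{\int_0^\tau\Gamma\,dt}\le\frac14 .
\end{equation}
In particular, for constant $\Gamma$ the time average of $C$ is at most $1/2$ under any periodic driving. The steady states of Sec.~\ref{sec:localengine} show that the constant is optimal.

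There is no such bound at a single instant, since one can cool to $\ket{00}$ and then apply an entangling gate. However, Eq.~\eqref{eq:finite} shows that the concurrence can stay above $C_0>1/2$ only during an interval with $\int\Gamma\,dt\le2/(4C_0^2-1)$.

\section{The value $1/2$ is not attained}\label{app:strict}

Suppose that a steady state has $C=1/2$. Then Eq.~\eqref{eq:steady} is a chain of equalities. From $C=\Delta$ we get $s_2=s_3=0$, so $\rho$ is singular. From $R=\Gamma/4$ we get equality in Eq.~\eqref{eq:onequbit} for every jump operator.

Choose a nonzero jump operator $L$, say on qubit $a$. In the eigenbasis of $\rho_a={\rm diag}(3/4,1/4)$ it is $L=\sqrt\kappa\,\sigma_-\otimes I$, up to a phase. For $\ket\phi\in\ker\rho$, stationarity gives $\sum_k\bra\phi L_k\rho L_k^\dagger\ket\phi=0$, so $L^\dagger\ket\phi\in\ker\rho$. The kernel thus contains a nonzero vector annihilated by $\sigma_+\otimes I$, either $\ket\phi$ or $L^\dagger\ket\phi$. By a choice of basis on $b$, we take this vector to be $\ket{11}$.

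Now $\rho_{10,10}=1/4$, and $|\rho_{01,10}|=1/4$ by Eq.~\eqref{eq:threelevel}. Positivity requires $\rho_{01,01}\ge1/4$, so that $\rho_{00,00}\le1/2$. It follows that
\begin{equation}\label{eq:purity}
\tr[\rho\D_L(\rho)]=\kappa\left(\frac{\rho_{00,00}}{4}-\frac18-|\rho_{00,10}|^2\right)\le0 .
\end{equation}
The same argument applies to each jump operator, in its own basis. The sum of these terms vanishes, because the purity is stationary. Equality therefore holds in Eq.~\eqref{eq:purity}, which gives $\rho_{00,00}=1/2$, $\rho_{01,01}=1/4$ and $\rho_{00,10}=0$.

The block of $\rho$ on $\{\ket{01},\ket{10}\}$ is then $\frac12\ket\psi\bra\psi$, with $\ket\psi$ maximally entangled. The vector orthogonal to $\ket\psi$ in this block lies in $\ker\rho$. Together with $\rho_{00,10}=0$, this implies $\rho_{00,01}=0$, and hence
\begin{equation}
\rho=\tfrac12\ket{00}\bra{00}+\tfrac12\ket\psi\bra\psi .
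\end{equation}

Both reduced states equal ${\rm diag}(3/4,1/4)$ in this basis, so every jump operator is a multiple of $\sigma_-$ on one of the qubits. The baths then increase the population of $\ket{00}$ at a strictly positive rate. The Hamiltonian cannot compensate for this, since $\ket{00}$ is an eigenvector of $\rho$ and so $\bra{00}[H,\rho]\ket{00}=0$. This contradicts stationarity.

\begin{thebibliography}{99}
\bibitem{Goold} J. Goold, M. Huber, A. Riera, L. del Rio, and P. Skrzypczyk, J. Phys. A \textbf{49}, 143001 (2016).
\bibitem{Quan} H. T. Quan, Y.-X. Liu, C. P. Sun, and F. Nori, Phys. Rev. E \textbf{76}, 031105 (2007).
\bibitem{Yeo} Y. Yeo and C. C. Kwong, arXiv:0708.2480.
\bibitem{Thomas} G. Thomas, M. Banik, and S. Ghosh, arXiv:1607.00994.
\bibitem{Hewgill} A. Hewgill, A. Ferraro, and G. De Chiara, Phys. Rev. A \textbf{98}, 042102 (2018); arXiv:1806.10512.
\bibitem{Brask15} J. B. Brask, G. Haack, N. Brunner, and M. Huber, New J. Phys. \textbf{17}, 113029 (2015).
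\bibitem{Brask22} J. B. Brask, F. Clivaz, G. Haack, and A. Tavakoli, Quantum \textbf{6}, 672 (2022).
\bibitem{Khandelwal24} S. Khandelwal, B. Annby-Andersson, G. F. Diotallevi, A. Wacker, and A. Tavakoli, arXiv:2401.01776.
\bibitem{Sauer13} S. Sauer, C. Gneiting, and A. Buchleitner, Phys. Rev. Lett. \textbf{111}, 030405 (2013).
\bibitem{Sauer14} S. Sauer, C. Gneiting, and A. Buchleitner, Phys. Rev. A \textbf{89}, 022327 (2014).
\bibitem{Recht} B. Recht, Y. Maguire, S. Lloyd, I. L. Chuang, and N. A. Gershenfeld, arXiv:quant-ph/0210078.
\bibitem{Znidaric} M. \v{Z}nidari\v{c}, arXiv:1501.03453.
\bibitem{VV} F. Verstraete and H. Verschelde, Phys. Rev. A \textbf{66}, 022307 (2002).
\bibitem{Linowski} T. Linowski, \L. Rudnicki, and C. Gneiting, arXiv:2212.12245.
\bibitem{Myhr} G. O. Myhr and N. L\"utkenhaus, Phys. Rev. A \textbf{79}, 062307 (2009).
\bibitem{Chen} J. Chen, Z. Ji, D. Kribs, N. L\"utkenhaus, and B. Zeng, Phys. Rev. A \textbf{90}, 032318 (2014).
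\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Talkner} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E \textbf{75}, 050102(R) (2007).
\bibitem{Barra} F. Barra, Sci. Rep. \textbf{5}, 14873 (2015).
\bibitem{DeChiara} G. De Chiara \textit{et al.}, New J. Phys. \textbf{20}, 113024 (2018).
\bibitem{Kent} A. Kent, N. Linden, and S. Massar, Phys. Rev. Lett. \textbf{83}, 2656 (1999).
\bibitem{VDD} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{64}, 010101(R) (2001).
\bibitem{Leinaas} J. M. Leinaas, J. Myrheim, and E. Ovrum, Phys. Rev. A \textbf{74}, 012313 (2006).
\bibitem{Khandelwal20} S. Khandelwal, N. Palazzo, N. Brunner, and G. Haack, New J. Phys. \textbf{22}, 073039 (2020).
\bibitem{Longstaff} B. Longstaff, arXiv:2606.29434.
\end{thebibliography}

\end{document}
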